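# Sharp limits on the duration of weak wave turbulence in a homogeneous Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Before a weakly interacting, isolated Bose gas can develop long-range order, weak wave turbulence (WWT) must carry its particles to low momenta. For one initial state, a recent experiment found that this takes a time $\propto(na)^{-2.0(1)}$, with $n$ the density and $a$ the scattering length. Here, within the isotropic quantum Boltzmann equation, we determine how far this law extends. We prove that the energy variance of every state obeys a speed limit with optimal constants, set by $\tau=m\bar k^2/[32\pi^3\hbar(na)^2]$, where $m$ is the atom mass and $\bar k$ the rms wavenumber. For high occupations, $q=\bar k^3/(4\pi^2n)\ll1$, we prove that the entire cascade, down to $k=0$, takes a time of order $\tau$ for any fixed continuous spectral shape, and at most of order $\tau\ln(1/q)$ for any state. The logarithm is unavoidable: for a thin momentum shell of relative energy width $\sigma$, the time is $-(\tau/2)\ln[\sigma^2+q/\ln^3(1/q)]+O(\tau)$.

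---

The time that an incoherent Bose gas needs to condense is a basic quantity in far-from-equilibrium physics. In theory, the first stage of condensation is an inverse particle cascade. Its timescale was estimated long ago [1,2], and its self-similar form has been studied numerically [3–5], most recently together with the crossover to coarsening [6]. In box-trap experiments, the later coarsening stage was found to obey an interaction-independent speed limit [7].

Fischer *et al.* [8] have now observed the first stage. They measured a momentum distribution $n_k\propto k^{-\gamma}$ with $\gamma=2.4(1)$. They also found that the time for the spectral peak to move to half its initial wavenumber scales as $(na)^{-2.0(1)}$, unlike the Boltzmann time $\propto1/(na^2)$. These transport times were all measured for the same initial spectral shape.

For classical waves, the $(na)^{-2}$ law follows from dimensional analysis, which leaves open a prefactor that depends on the initial state. This prefactor can be infinite, because a monochromatic shell does not evolve and some line spectra never condense [9]. With quantum scattering included, condensation in finite time has been proved [10–12]. So has algebraic convergence to equilibrium for general isotropic initial states, with an exponent below $1/150$ and a constant that depends on density and energy [13]. To our knowledge, neither the slowest possible density scaling nor an asymptotically exact condensation time has been established.

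In this Letter, we obtain both, along with an optimal bound on the spreading of the spectrum. All our results are proved for the kinetic equation, which we take as the model of the gas. They concern the transport time and do not determine $\gamma$.

We measure the particle energy $\omega=k^2/\bar k^2$ in units of its conserved mean. Its probability distribution is ${\rm d}\mu=f\sqrt\omega\,{\rm d}\omega$, where $f=qn_k$. For the cross section $8\pi a^2$, the isotropic quantum Boltzmann equation [3,4] is

$$
\tau\sqrt{\omega_1}\,\partial_tf_1=\iint{\rm d}\omega_3{\rm d}\omega_4\,\min_i\sqrt{\omega_i}\,\big[f_3f_4(f_1+f_2+q)-f_1f_2(f_3+f_4+q)\big],\tag{1}
$$

with $\omega_2=\omega_3+\omega_4-\omega_1\ge0$ and

$$
\tau=\frac2\pi\frac m\hbar\frac{\bar k^2}{k_\xi^4},\qquad q=\frac{\bar k^3}{4\pi^2n},\qquad k_\xi=\sqrt{8\pi na}.\tag{2}
$$

The cubic terms describe WWT. The terms $\propto q$ describe spontaneous scattering, on the Boltzmann timescale $\tau/q$. For the gas in Fig. 1 of Ref. [8], $\tau\approx36$ ms and $q\approx0.05$.

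Equation (1) assumes weak coupling, $k_\xi\ll\bar k$. This limit can be taken at any $q$, since $q$ does not depend on $a$. Global measure-valued solutions that conserve particle number and energy exist for every initial $\mu$ [14]. We consider any such solution whose third moment is bounded on finite time intervals.

We fix $0<p<1$ and $0\le\kappa<1$, and define $\Delta t$ as the first time at which at least a fraction $p$ of the particles has $k\le\kappa\bar k$. The choice $\kappa=1/2$ is analogous to that in Ref. [8], while $\kappa=0$ gives the condensation time. We prove four statements.

First, for every state and every $q$, the variance $V=\langle(\omega-1)^2\rangle$ obeys

$$
\tau\,\frac{{\rm d}V}{{\rm d}t}\le2V+\frac{32}{105}\,q\sqrt{1+V},\tag{3}
$$

and neither constant can be lowered.

Second, for every initial state and $q\le(1-p)^{7/2}/2240$,

$$
\Delta t\le\frac{320}{(1-p)^3}\,\tau\ln\frac{12}q .\tag{4}
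$$

Third, if the initial $\mu$ is fixed, has a continuous density, and has weight less than $p$ at $k\le\kappa\bar k$, then

$$
c\,\tau\le\Delta t\le C\,\tau\qquad(q\to0).\tag{5}
$$

Throughout, $c$ and $C$ are positive constants that do not depend on $q$ or on the shell width, and may change from line to line.

Fourth, consider a shell with $V(0)=\sigma^2\ge0$, supported in $|\omega-1|\le K\sigma$, where $K\ge1$ is fixed. For $q\to0$ with $\sigma^K\le q$,

$$
\frac{\Delta t}\tau=-\frac12\ln\left[\sigma^2+\frac q{\ln^3(1/q)}\right]+O(1).\tag{6}
$$

The shape of the shell and the choice of $p$ and $\kappa$ enter only the bounded remainder.

From now on we set $\tau=1$. We use the weak form of Eq. (1) [10,11,13],

$$
\frac{{\rm d}\langle\psi\rangle}{{\rm d}t}=\langle G_\psi\rangle+q\langle J_\psi\rangle,\tag{7}
$$

where brackets denote averages over energies drawn independently from $\mu$. Both kernels are symmetric. For $x\le y\le z$,

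$$
\begin{aligned}
3G_\psi={}&\frac{\psi(z+y-x)+\psi(z-y+x)-2\psi(z)}{\sqrt{yz}}\\
&+\sqrt{\frac{(x+y-z)_+}{xyz}}\,\big[\psi(z)+\psi(x+y-z)-\psi(x)-\psi(y)\big],
\end{aligned}\tag{8}
$$

and, with $\omega'=x+y-\omega$,

$$
J_\psi=\frac12\int_0^{x+y}{\rm d}\omega\sqrt{\frac{\min(x,\omega,\omega')}{xy}}\,\big[\psi(\omega)+\psi(\omega')-\psi(x)-\psi(y)\big].\tag{9}
$$

Both terms in Eq. (8) are nonnegative for convex $\psi$. This observation, and its use on a sequence of shrinking energy scales, are due to Lu and to Escobedo and Velázquez [9–11].

We need two more facts. Since $z(x+y-z)\le xy$, the second prefactor in Eq. (8) is at most $1/z$. Hence $G_\psi$ is bounded for Lipschitz $\psi$, so bounded Lipschitz functions are admissible by approximation. With $\|\cdot\|$ the supremum norm, it also follows that

$$
3|G_\psi|\le\|\psi''\|\,g,\qquad g(x,y,z)=\frac{(y-x)^2}{\sqrt{yz}}+\frac{(z-x)(z-y)}z.\tag{10}
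$$

In addition, the square root in Eq. (9) integrates to $\sqrt y+x/(3\sqrt y)\le\sqrt{x+y}$. For $\psi\ge0$ supported in $[0,r]$, the loss part of $\langle J_\psi\rangle$ is therefore at most $\sqrt{1+r}\,\langle\psi\rangle$.

We begin with the speed limit, Eq. (3). It rests on an inequality for four energies $0\le w\le x\le y\le z$:

$$
z\,g(w,x,y)+y\,g(w,x,z)+x\,g(w,y,z)+w\,g(x,y,z)\le\Sigma,\tag{11}
$$

where $\Sigma$ is the sum of their six squared differences. By continuity we may take $x>0$. Both sides are quadratic in $w$. The coefficient of $w^2$ is $3$ on the right and $z/\sqrt{xy}+y/\sqrt{xz}+x/\sqrt{yz}$ on the left. The latter is at least $3$, because its terms have unit product. The left side minus the right side is thus convex in $w$, and it suffices to check $w=x$ and $w=0$.

Write $\alpha=y-x$, $\beta=z-y$, and $S=\alpha^2+\alpha\beta+\beta^2$. For $w=x$, we have $\Sigma=\alpha^2+(\alpha+\beta)^2+2S$. Since $g(x,y,z)\le S/y$, the left side is at most

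$$
\Big(1+\frac\beta y\Big)\alpha^2+(\alpha+\beta)^2+2\Big(1-\frac\alpha y\Big)S=\Sigma+\frac\alpha y(\alpha\beta-2S)\le\Sigma .
$$

For $w=0$, we have $\Sigma=xy+yz+zx+3S$. From $\sqrt{y/z}\le(1+y/z)/2$ we get $g(0,y,z)\le(y+z)/2+(z-y)^2/(2z)$. Applying this to all three terms bounds the left side by $xy+yz+zx+S+\alpha\beta/2\le\Sigma$, which proves Eq. (11).

Averaging Eq. (11) over four independent energies gives $4\langle g\rangle\le12V$, so $\langle G_{\omega^2}\rangle\le2V$. For the spontaneous term, direct integration gives

$$
J_{\omega^2}=\frac8{15}(xy)^{5/4}\rho^{3/4}\Big(1-\frac{3\rho}7\Big)-\frac{(y-x)^3}{6\sqrt y}\le\frac{32}{105}(xy)^{5/4},\tag{12}
$$

because the function of $\rho=x/y$ increases on $[0,1]$. Hölder's inequality, $\langle\omega^{5/4}\rangle^2\le\sqrt{1+V}$, completes the proof of Eq. (3).

A monochromatic state gives equality in Eq. (3), so $32/105$ is optimal. A state with weight $\eta$ at $\omega=0$ and the rest at a single energy has $\langle G_{\omega^2}\rangle=2(1-\eta)^2V$, so the constant $2$ is optimal as well.

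The speed limit also bounds the transport time. By Cantelli's inequality, reaching the fraction $p$ requires $V\ge V_*=(1-\kappa^2)^2p/(1-p)$. The right side of Eq. (3) is at most $(2+q/6)(V+q/6)$, so for any initial state

$$
\Delta t\ge\frac1{2+q/6}\ln\frac{V_*+q/6}{V(0)+q/6}.\tag{13}
$$

We next prove Eq. (4). Here and in all later upper bounds it suffices to take $\kappa=0$. The idea is that particles at any energy amplify the population below them, and so cannot stay there for long. Define

$$
U_r=\langle(1-\omega/r)_+\rangle,\qquad M_r=\mu([r,2r]).
$$

Take $\psi=(1-\omega/r)_+$ and $x<r\le y\le z\le2r$, and put $d=z-y$. Then

$$
3\sqrt{yz}\,G_\psi=\Big(1-\frac{x+d}r\Big)_++\frac dr\sqrt{\Big(1-\frac dx\Big)_+}\ \ge\ \psi(x)\Big(1-\frac{2d}r\Big)_+ .
$$

For $x\le r/2$ the first term alone gives this bound. For $x\ge r/2$ it holds because the square root is at least $(1-2d/r)_+$.

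Let $F(v)$ be the weight of $[v,v+r/2]\cap[r,2r]$. This function integrates to $rM_r/2$ and vanishes outside an interval of length $3r/2$. By the Cauchy–Schwarz inequality,

$$
\iint_{[r,2r]^2}\Big(1-\frac{2|y-z|}r\Big)_+{\rm d}\mu\,{\rm d}\mu=\frac2r\int F^2{\rm d}v\ge\frac{M_r^2}3 .
$$

All other triples contribute nonnegatively, so $\langle G_\psi\rangle\ge U_rM_r^2/(6r)$. Pairs in $[r,2r]$ also give a gain of at least $\frac4{15}r^{3/2}M_r^2/(2r)$ in Eq. (9). Therefore

$$
\dot U_r\ge\frac{M_r^2}{6r}\Big(U_r+\frac45qr^{3/2}\Big)-q\sqrt{1+r}\,U_r .
$$

We divide by the bracket, integrate over any time interval of length $t$, and use $U_r\le1$. This gives

$$
\int M_r^2\,{\rm d}t'\le6r\big(\Lambda_r+qt\sqrt{1+r}\big),\qquad\Lambda_r=\ln\Big(1+\frac1{U_r+\frac45qr^{3/2}}\Big),\tag{14}
$$

with $\Lambda_r$ evaluated at the start of the interval. For any state and $q\le3/4$, we have $\Lambda_r\le\ln(2/q)+\frac32[\ln(1/r)]_+$.

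Set $R=4/(1-p)$. Before the time $\Delta t$, Markov's inequality gives $\mu((0,R])\ge1-p-1/R=3/R$. We cover $(0,R]$ by the intervals $[r,2r]$ with $r=2^{-j}R$, $j\ge1$, and use $(\sum_jM_r)^2\le(1+\sqrt2)\sum_j2^{j/2}M_r^2$. Since $[\ln(1/r)]_+\le(j-2)_+\ln2$, summing Eq. (14) gives, for $t\le\Delta t$,

$$
9t/R^2\le35R\big[\ln(12/q)+qt\sqrt R\big].
$$

Our condition on $q$ reads $35qR^{7/2}\le2$. Hence $t\le5R^3\ln(12/q)$, which is Eq. (4).

The logarithm arose because we relied on spontaneous scattering to seed the low energies. We now show that the waves provide their own seed if the spectrum contains pairs of energies at all small separations.

Fix a closed interval $I\subset(0,2)$ and constants $D\ge2$, $h_0>0$, and $C_0>0$, and let $h_{\min}=C_0/\ln(1/q)$. We say that the *pair condition* holds at $t_0$ if, for every $h\in[h_{\min},h_0]$, there is a time in $[t_0-C_0\ln(1/h),t_0]$ at which two energy cells of width $h/10$ each have weight at least $ch$. The cell centers must lie in $I$ and be between $3h/2$ and $Dh$ apart. We claim that this condition implies

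$$
\Delta t\le t_0+O(1).\tag{15}
$$

In proving this, we may decrease $h_0$ so that the $h_0$-neighborhood of $I$ lies in $(8Dh_0,2)$.

We first show that the pairs survive. For a cell centered at $y_0$, let $\psi$ be the central positive lobe of $\cos[10(\omega-y_0)/h]$, whose full width is less than $h/3$. For $e\ge0$,

$$
\psi(z+e)+\psi(z-e)-2\psi(z)\ge-\min(2,100e^2/h^2)\,\psi(z).
$$

Since $e=y-x\le y$, the first term in Eq. (8) is at least $-Ch^{-1/2}\psi(z)$. The second is at least $-C[\psi(x)+\psi(y)]$. Including the spontaneous loss, ${\rm d}\langle\psi\rangle/{\rm d}t\ge-Ch^{-1/2}\langle\psi\rangle$. Throughout $[t_0,t_0+4]$, both lobes thus have weight at least $\exp(-Ch^{-2/3})$. Energies $y<z$ drawn from the two lobes satisfy $h\le z-y\le2Dh$.

These pairs move a seed down in energy. Let $r_0$ lie $h_0/2$ above the lower edge of the lower lobe for $h=h_0$, and define

$$
h_j=\min\Big(h_0,\frac{r_j}{8D}\Big),\qquad r_{j+1}=r_j-\frac{h_j}2,\qquad t_{j+1}=t_j+h_j .
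$$

Then $t_j\le t_0+2r_0\le t_0+4$. Put $\Phi_j=\langle(r_j-\omega)_+\rangle$, so that $\Phi_0(t_0)\ge c$.

Now use Eq. (8) with $\psi=(r_{j+1}-\omega)_+$. Take $x\in[r_j/2,r_j]$, and take $y,z$ from the lobes for $h_j$. These lie above $r_{j+1}$ and have $h_j\le d=z-y\le r_j/4$, so $z$ is the largest of the three energies. The second term in Eq. (8) is symmetric in $x$ and $y$. Its prefactor is at least $1/\sqrt8$, and its bracket is $\psi(x-d)-\psi(x)\ge h_j/2$. The weight of $[r_j/2,r_j]$ is at least $\Phi_j/2-4\Phi_{j+1}/r_j$. Hence

$$
\dot\Phi_{j+1}\ge\exp(-Ch_j^{-2/3})\,\Phi_j-C\Phi_{j+1},\qquad\dot\Phi_j\ge-2q\Phi_j,
$$

which gives $\Phi_{j+1}(t_{j+1})\ge\exp(-Ch_j^{-2/3})\,\Phi_j(t_j)$.

After a bounded number of steps, $h_j$ decreases geometrically. At time $t_0+4$ we therefore have $\Lambda_r\le C(1+r^{-2/3})$ for all $r\ge8Dh_{\min}$. For smaller $r$ we use the general bound below Eq. (14). Since $h_{\min}\ln(1/q)=C_0$, the sum of $\sqrt{r\Lambda_r}$ over $r=2^{-j}R$ is bounded independently of $q$. If $t=\Delta t-t_0-4$ is positive, Eq. (14) and Minkowski's inequality give $3\sqrt t/R\le C+C\sqrt{qt}$. For small $q$ this proves Eq. (15).

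Equation (5) follows at once. A continuous density with unit mean is bounded below on some interval inside $(0,1)$, so the pair condition holds at $t_0=0$. For the lower bound, choose a smooth, compactly supported $\psi\ge0$ that equals $1$ on $[0,\kappa^2]$ and initially has $\langle\psi\rangle<p$. By Eq. (7), $\langle\psi\rangle$ grows at a bounded rate.

Finally, we turn to thin shells and prove Eq. (6). With $u=\omega-1$, the linearization of the cubic term around a monochromatic state is

$$
(L\psi)(\omega)=3G_\psi(\omega,1,1)=b(u)\big[\psi(1+u)+\psi(1-u)-2\psi(1)\big].
$$

Here $b=1$ for $u\le0$, and $b=\sqrt{(1-u)_+/(1+u)}$ for $u>0$. As in optical four-wave mixing, the sidebands $1\pm u$ are amplified together. Their growth rate is

$$
\lambda=1+b(|u|)=2-|u|+O(u^2),\tag{16}
$$

with $\lambda\le2-|u|/2$ for $|u|\le1$. The maximum of $\lambda$ sets the prefactor in Eq. (6), and its cusp produces the factor $\ln^3(1/q)$.

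The error of this linearization satisfies

$$
|\langle G_\psi\rangle-\langle L\psi\rangle|\le C\big(\|\psi''\|V^{5/4}+\|\psi'''\|V^{3/2}\big),\tag{17}
$$

where $\|\psi'''\|$ is the Lipschitz constant of $\psi''$. To see this, label three energies so that $|u_1|\ge|u_2|\ge|u_3|$. Because $\langle u\rangle=0$, Eq. (17) follows by averaging

$$
3G_\psi=\sum_iL\psi(\omega_i)-\psi''(1)\sum_{i<j}u_iu_j+O\big(\|\psi''\|u_1^2|u_2|^{1/2}+\|\psi'''\|u_1^2|u_2|\big).\tag{18}
$$

For $|u_2|\ge1/8$, every term in Eq. (18) is within the stated error, since $g\le Cu_1^2$. This bound on $g$ is immediate for $y\ge1/2$, and otherwise follows from $g\le y+z$.

For $|u_2|<1/8$, we rewrite Eq. (8) as $3G_\psi=\sum_i(u_i-u_j)(u_i-u_l)H_i$, where $\{i,j,l\}=\{1,2,3\}$ and

$$
H_i=\sqrt{\frac{\min[\omega_1,\omega_2,\omega_3,(\omega_j+\omega_l-\omega_i)_+]}{\omega_1\omega_2\omega_3}}\int_0^1\!\!\int_0^1\psi''\big(\omega_i+s(\omega_j-\omega_i)+s'(\omega_l-\omega_i)\big)\,{\rm d}s\,{\rm d}s'.
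$$

We extend $\psi''$ as a constant to negative arguments. The square root is at most $8/7$ and equals $1+O(|u_1|)$, so $H_i=\psi''(1)+O[(\|\psi''\|+\|\psi'''\|)|u_1|]$. Apart from $u_1^2H_1$, all terms carry a factor $O(|u_1u_2|)$, so in them we may replace $H_i$ by $\psi''(1)$. Setting $u_2=u_3=0$ changes $H_1$ by $O(\|\psi''\||u_2|^{1/2}+\|\psi'''\||u_2|)$ and turns $u_1^2H_1$ into $L\psi(\omega_1)$. Lastly, $\psi''(1)u_i^2=L\psi(\omega_i)$ within the stated error for $i=2,3$. This proves Eq. (18).

We now compare $V$ with

$$
B(t)=\big[\sigma^2+2q(1+t)^{-3}\big]e^{2t},
$$

and define $T$ by $B(T)=1$. The condition $\sigma^K\le q$ gives $c\ln(1/q)\le T\le C\ln(1/q)$. Thus $T$ equals the right side of Eq. (6), and we must show that $\Delta t=T+O(1)$. The function $B$ is convex and obeys

$$
B(t-s)\le(1+s)^3e^{-2s}B(t),\qquad\sigma^2+q\le(1+T)^3e^{-2T}.\tag{19}
$$

Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$, and zero outside $[-1,1]$. For $1/T\le\ell\le1/2$, define $V_\ell=\langle u^2\chi(u/\ell)\rangle$. The function

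$$
\psi_s=u^2\chi(u/\ell)\big[1+2b(u)(e^{\lambda s}-1)/\lambda\big]
$$

solves $\partial_s\psi_s=L\psi_s$, and $\|\psi_s''\|+\ell\|\psi_s'''\|\le C(1+s)^3e^{2s}$. Also, $\langle J_{\psi_s}\rangle=J_{\psi_s}(1,1)+O(\|\psi_s''\|\sqrt V)$, because this kernel is Lipschitz near $(1,1)$ and grows at most as $\sqrt{x+y}$. Using $\psi_{t-t'}$ as the test function at time $t'$ in Eq. (7), we obtain

$$
V_\ell(t)=\langle\psi_t\rangle_0+2q\int_0^\ell\sqrt{1-u}\;u^2\chi(u/\ell)\,\frac{e^{\lambda t}-1}\lambda\,{\rm d}u+E,\tag{20}
$$

where $\langle\cdot\rangle_0$ is the initial average and

$$
|E|\le C\int_0^t(1+s)^3e^{2s}\big[V^{5/4}+V^{3/2}/\ell+qV^{1/2}\big](t-s)\,{\rm d}s .
$$

The two explicit terms in Eq. (20) are at most $CB(t)$ at all times. For $T/2\le t\le T$, the first is $\sigma^2e^{2t}[1+o(1)]$, since $\sigma T\to0$. By Eq. (16) and Laplace's method, the second is $2qt^{-3}e^{2t}[1+o(1)+O(1/\ell t)]$.

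To control the distant wings, let $\varphi=u^2[1-\chi(2u)]$ for $u<0$, and $4/5$ of this expression for $u>0$. Then $0\le V-V_{1/2}\le\frac54\langle\varphi\rangle$, and initially $\langle\varphi\rangle=0$. Since $b(1/4)<4/5$, we have $L\varphi\le\frac95\varphi$. Moreover, $\varphi-\frac45u^2$ is bounded, so Eq. (12) gives $\langle J_\varphi\rangle\le C$ while $V\le1$. Hence

$$
\langle\varphi\rangle\le Cqe^{9t/5}+C\int_0^te^{9s/5}V^{5/4}(t-s)\,{\rm d}s.\tag{21}
$$

The first term is at most $CB$, and is $o(B)$ for $t\ge T/2$.

Choose $C_1\ge1$ so that the explicit terms in Eqs. (20) and (21) contribute at most $C_1B$ to $V$. As long as $V\le2C_1B$, Eq. (19) shows that $|E|\le C(B^{5/4}+B^{3/2}/\ell)+o(B)$, and that the integral in Eq. (21) is at most $CB^{5/4}$. Taking $\ell=1/2$ then gives $V\le\frac32C_1B$, provided $B$ is below a small constant $v_0$. By continuity, $V\le2C_1B$ holds until $B=v_0$, which happens at time $T-O(1)$. Choosing $2C_1v_0<V_*$, we conclude that $\Delta t\ge T-O(1)$.

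For the matching upper bound, we verify the pair condition at $t_0=T$. For $T^{-2}\le v\le v_0$, consider the time at which $B=v$. By Eq. (19), it exceeds both $T/2$ and $T-C\ln(1/v)$. With $\ell=A\sqrt v$ and $A$ a large constant, the estimates above give

$$
V/v=1+o(1)+O(v^{1/4}),\qquad V_\ell/v=1+o(1)+O(v^{1/4})+O(1/A).
$$

We fix $A$, and then decrease $v_0$, so that $\ell\le1/4$, $V\ge3v/4$, and $V-V_\ell\le v/32$.

Two independent energies then have $\langle(u-u')^2\rangle\ge3v/2$. Pairs with a member outside $|u|\le\ell$ contribute at most $8(V-V_\ell)\le v/4$ to this average. Pairs closer than $\sqrt v$ contribute at most $v$. The remaining pairs thus have probability at least $1/(16A^2)$.

Put $h=\sqrt v/2$ and cover $|u|\le\ell$ by at most $40A+1$ cells of width $h/10$. Two of these cells, with centers between $3h/2$ and $5Ah$ apart, must each have weight at least $c$. This holds for all $h$ from $\sqrt{v_0}/2$ down to $1/(2T)$, which is below $h_{\min}$ for a suitable $C_0$. Equation (15) now gives $\Delta t\le T+O(1)$, completing the proof of Eq. (6).

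In conclusion, within isotropic kinetic theory at high occupation, the $(na)^{-2}$ law observed in Ref. [8] holds for every fixed continuous spectral shape and for the whole cascade. No initial state is slower by more than a logarithm of the density. A monochromatic state is this slow, with

$$
\Delta t=\frac{m\bar k^2}{64\pi^3\hbar(na)^2}\Big[\ln\frac1q+3\ln\ln\frac1q+O(1)\Big],
$$

while shells with $\sigma^2\ge q$ attain the lower bound in Eq. (13) up to $O(\tau)$.

The speed limit in Eq. (3) holds at any occupation and could be compared directly with measured spectra. Equations (4)–(6) require smaller $q$ than in Ref. [8], and we have not optimized the numerical constants in Eq. (4). A direct test of Eq. (6) would be to vary the width of an initial shell: for $q\lesssim\sigma^2\ll1$, the transport time should grow with $\ln(1/\sigma)$ at the slope $\tau$, with no adjustable parameter. It remains open whether the bounded remainder in Eq. (6) has a universal limit.

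---

[1] B. V. Svistunov, J. Moscow Phys. Soc. **1**, 373 (1991).

[2] S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D **57**, 96 (1992).

[3] D. V. Semikoz and I. I. Tkachev, Phys. Rev. D **55**, 489 (1997).

[4] R. Lacaze, P. Lallemand, Y. Pomeau, and S. Rica, Physica D **152–153**, 779 (2001).

[5] B. V. Semisalov, V. N. Grebenev, S. B. Medvedev, and S. V. Nazarenko, arXiv:2104.14591.

[6] A.-S. Bornens, E. Gliott, and N. Cherroret, arXiv:2607.26620.

[7] G. Martirosyan *et al.*, *A universal speed limit for spreading of coherence*, arXiv:2410.08204.

[8] S. M. Fischer *et al.*, *Weak wave turbulence as a precursor to universal coarsening in a homogeneous Bose gas*, arXiv:2605.22906.

[9] M. Escobedo and J. J. L. Velázquez, Mem. Amer. Math. Soc. **238**, no. 1124 (2015).

[10] X. Lu, J. Stat. Phys. **150**, 1138 (2013).

[11] M. Escobedo and J. J. L. Velázquez, Invent. Math. **200**, 761 (2015); see also arXiv:1210.1664.

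[12] S. Luo and J.-G. Liu, arXiv:2609.01436.

[13] S. Cai and X. Lu, arXiv:1808.04038.

[14] X. Lu, J. Stat. Phys. **116**, 1597 (2004).
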